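# A short proof that concentric balls are optimal in thermal insulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur, Nahon, Nitsch and Trombetti proved that, under volume constraints and convective heat transfer, the best insulated configuration consists of two concentric balls. We derive this theorem, including its equality case, from one identity whose three terms are visibly nonnegative. The proof is the same for all dimensions, Robin parameters and volumes. Its only tools are the coarea formula and the isoperimetric inequality. The method also gives a short proof of their theorem on the penalized problem, and answers their symmetry question for radiative heat transfer.

## 1. Introduction

Let $n\ge2$, and let $\Theta:[0,1]\to[0,\infty)$ be nondecreasing and lower semicontinuous, with $\Theta(0)=0$. For a Lipschitz open set $\Omega\subset\mathbb R^n$ and a measurable set $K\subset\Omega$, put
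$$
E(K,\Omega)=\min\Big\{\int_\Omega|\nabla v|^2+\int_{\partial\Omega}\Theta(v)\,d\mathcal H^{n-1}:\ v\in H^1(\Omega;[0,1]),\ v=1\text{ a.e. on }K\Big\}.
$$
A minimizing $v$ is called a *state function*. Write $\omega_n=|B_1|$ and $e(\rho)=E(B_1,B_\rho)$. Given $R\ge1$, the problem studied in [BNNT] is
$$
\min\{E(K,\Omega):\ K\subset\Omega,\ |K|=\omega_n,\ |\Omega|\le|B_R|\}.\tag{P}
$$

We work directly with test functions. Let $\mathcal A$ be the set of $u\in SBV_{\rm loc}(\mathbb R^n;[0,1])$ with $|\{u=1\}|\ge\omega_n$, $|\{u>0\}|<\infty$ and
$$
\mathcal E(u):=\int_{\mathbb R^n}|\nabla u|^2+\int_{J_u}\big(\Theta(u^+)+\Theta(u^-)\big)\,d\mathcal H^{n-1}<\infty .
$$
Here $J_u$ is the jump set, and $u^-\le u^+$ are the approximate lower and upper limits. A competitor $v$ of finite energy, extended by zero, belongs to $\mathcal A$ and has the same energy. Lower bounds on $\mathcal A$ therefore apply to (P), and also to its relaxation to arbitrary open sets in [BNNT, §3].

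Sets are identified up to null sets. We call $u$ a *concentric state of radius $\rho$* if, after a translation, $\{u=1\}=B_1$, $\{u>0\}=B_\rho$, and $u$ is a radial state function of $(B_1,B_\rho)$.

The main theorem, [BNNT, Theorem 1], concerns convection. We prove it in the following form.

**Theorem 1.** *Let $\Theta(t)=\beta t^2$ with $\beta>0$, and let $m=\min\{e(1),e(R)\}$. Every $u\in\mathcal A$ with $|\{u>0\}|\le|B_R|$ satisfies $\mathcal E(u)\ge m$. If equality holds, then $u$ is a concentric state of radius $\rho\in\{1,R\}$, and $e(\rho)=m$.*

*Consequently the minimum in* (P) *is $m$, and the solutions are the translates of the pairs $(B_1,B_\rho)$ with $\rho\in\{1,R\}$ and $e(\rho)=m$.*

In the last sentence one must disregard components of $\Omega$ on which the state function vanishes. They cost nothing, and can occur only when $\rho=1<R$.

### Previous proofs

The proof in [BNNT] has two parts.

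* For $\beta>n-2$ it uses the $H$-function method of Bossel and Daners [B, D, BD]. The state equation gives a level-set representation of the energy. One then selects a good level and transplants a radial function by rearrangement, with several cases according to $\beta$ and $R$.
* For $n\ge3$ and $\beta\le n-2$ it passes to the limit in a penalized problem. That problem is solved through an existence theorem in $SBV$, free boundary regularity, repeated reflections and spherical symmetrization. This occupies Sections 3 and 4 of [BNNT].

Acampora and Cristoforoni [AC] extend the first part to the $p$-Laplacian and treat the equality case. For $p=2$ their theorem also assumes $\beta>n-2$, and for smaller $\beta$ they refer to the method of [BNNT]. I know of no other proof of the full theorem.

### What is new

Sections 2 and 3 contain a complete proof of Theorem 1. It uses no state equation, no existence or regularity theory, and no case distinction on $\beta$. There are two simplifications.

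First, we compare with the radial harmonic function whose flux is the number $m$, whether or not it is the state function of some annulus. The bound on its logarithmic derivative, which was the obstacle for small $\beta$, then just says that $m\le e(\rho)$ on $[1,R]$.

Second, we complete a square on each level set of an arbitrary test function. This replaces the representation formula, the choice of a level and the rearrangement, and it displays the conditions for equality.

The use of a radial logarithmic derivative on level sets of the same volume is due to Bossel and Daners. Our identity can be viewed as a one-dimensional calibration. Calibrations for this energy with $K$ fixed are constructed in [LM]. The Lipschitz argument for concentricity is in the spirit of Brothers and Ziemer [BZ].

Sections 4 and 5, which Theorem 1 does not need, give two further applications. The first is the other symmetry theorem of [BNNT], their Theorem 2.

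**Theorem 2.** *Let $\Lambda>0$, $\Theta\not\equiv0$ and $m=\min_{\rho\ge1}(e(\rho)+\Lambda|B_\rho|)$. Then $\mathcal E(u)+\Lambda|\{u>0\}|\ge m$ for every $u\in\mathcal A$, and equality forces $u$ to be a concentric state. Hence the minimizers of $E(K,\Omega)+\Lambda|\Omega|$ with $|K|=\omega_n$ are pairs of concentric balls.*

If $\Theta\equiv0$, every pair with $K=\Omega$ is trivially optimal.

The second application appears to be new. It is asked in [BNNT] whether, under reasonable hypotheses on $\Theta$, the solutions of (P) are always concentric balls.

**Theorem 3.** *Let $\Theta=\psi^2$, where $\psi\in C^1[0,1]$ is convex, $\psi(0)=0$, and $\psi>0$ on $(0,1]$. Let $m=\min_{[1,R]}e$. Then $\mathcal E(u)\ge m$ for every $u\in\mathcal A$ with $|\{u>0\}|\le|B_R|$. If $\psi$ is strictly convex, equality forces $u$ to be a concentric state.*

This covers the radiation law of [BNNT]. An example in Section 5 shows that some hypothesis on $\Theta$ is needed. The existence and regularity theorem for general $\Theta$, [BNNT, Theorem 3], is neither used nor reproved here.

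## 2. Preliminaries

### Concentric balls

Put
$$
P(\rho)=n\omega_n\rho^{n-1},\qquad \Gamma(\rho)=\int_1^\rho\frac{ds}{P(s)}.
$$
Suppose that $v$ goes from $1$ to $l$ along a radial segment $1\le s\le\rho$. By Cauchy–Schwarz, $\int_1^\rho P|v'|^2\ge(1-l)^2/\Gamma(\rho)$, with equality exactly when $v$ is an affine function of $\Gamma$. Averaging over directions gives
$$
e(\rho)=\min_{0\le l\le1}\Big\{\frac{(1-l)^2}{\Gamma(\rho)}+P(\rho)\Theta(l)\Big\}\quad(\rho>1),\qquad e(1)=P(1)\Theta(1).\tag{1}
$$
In particular $e$ is lower semicontinuous, so the minima in the theorems exist.

### Level sets

Fix $u\in\mathcal A$, represented by $u^+$, and a Borel representative of $\nabla u$. Put
$$
U_t=\{u>t\},\qquad \Sigma_t=\partial^*U_t\setminus J_u ,
$$
where $\partial^*$ is the reduced boundary. For smooth data, $\Sigma_t$ is the level surface $\{u=t\}\cap\Omega$. We use two standard facts.

* **Coarea formula** [AFP, Theorems 3.40 and 3.78]. For every Borel function $f\ge0$,
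$$\int f|\nabla u|\,dx=\int_0^1\!\int_{\Sigma_t}f\,d\mathcal H^{n-1}dt.$$
For a.e. $t$ we have $u^-\le t\le u^+$ on $\partial^*U_t$, and $u=t$ at $\mathcal H^{n-1}$-a.e. point of $\Sigma_t$.
* **Isoperimetric inequality** [M, Theorem 14.1]. If $|B_\rho|\le|U|<\infty$, then $\operatorname{Per}(U)\ge P(\rho)$. Equality holds only if $U$ is a ball of radius $\rho$.

Taking $f=1_{\{\nabla u=0\}}$ shows that $\nabla u\neq0$ a.e. on $\Sigma_t$, for a.e. $t$. Define
$$
p(t)=\mathcal H^{n-1}(\Sigma_t),\qquad q(t)=\mathcal H^{n-1}(J_u\cap\{u^+\ge t\}),
$$
$$
j(t)=\int_{\Sigma_t}|\nabla u|\,d\mathcal H^{n-1},\qquad b(t)=\int_{\Sigma_t}\frac{d\mathcal H^{n-1}}{|\nabla u|}.
$$
The function $q$ is nonincreasing, and $\operatorname{Per}(U_t)\le p(t)+q(t)$ for a.e. $t$. Define $r(t)$ by
$$
|B_{r(t)}|=\omega_n+\int_t^1b=\omega_n+|U_t\cap\{\nabla u\ne0\}|.
$$
Since $\nabla u=0$ a.e. on $\{u=1\}$, we have $|B_{r(t)}|\le|U_t|$. The function $r$ is nonincreasing and absolutely continuous on $[0,1]$, with $r(1)=1$. For a.e. $t$,
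$$
P(r)\,r'=-b,\qquad P(r)\le p+q.\tag{2}
$$
Equality in the second relation forces $U_t$ to be a ball of radius $r(t)$.

Finally, let $\theta$ be nondecreasing and locally absolutely continuous on $[0,1)$, with $0\le\theta\le\Theta$. By Fubini, $\int_0^1\theta'q\le\int_{J_u}\Theta(u^+)$. By coarea, $\int_0^1j=\int|\nabla u|^2$. Hence
$$
\mathcal E(u)\ge\int_0^1(j+\theta'q)\,dt.\tag{3}
$$

## 3. Proof of Theorem 1

### The inequality

For $\Theta(t)=\beta t^2$, the minimum in (1) is attained only at $l=(1+\beta P\Gamma)^{-1}>0$, and
$$
\frac1e=\Gamma+\frac1{\beta P},\qquad\Big(\frac1e\Big)'=\frac1P\Big(1-\frac{n-1}{\beta\rho}\Big).
$$
The last factor is strictly increasing, so $1/e$ has no interior maximum. Thus $e\ge m$ on $[1,R]$, strictly on $(1,R)$.

Define $y$ and $\varphi$ on $[1,R]$ by
$$
\frac1y=\frac1m-\Gamma,\qquad\varphi=\frac yP .
$$
The inequality $e\ge m$ says exactly that $1/y\ge1/(\beta P)$. Therefore
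$$
0<\varphi\le\beta,\qquad\varphi<\beta\ \text{ on }(1,R),\qquad y(1)=m,\qquad y'=P\varphi^2 .
$$

The volume constraint gives $1\le r(t)\le R$, so we may set
$$F(t)=t^2\,y(r(t)).$$
This function is absolutely continuous, with $F(0)=0$ and $F(1)=m$. By (2), $F'=2t\varphi P-t^2\varphi^2b$, where $\varphi$ and $P$ are evaluated at $r(t)$. Expanding the square shows that, for a.e. $t$,
$$
\boxed{\ j+2\beta t\,q-F'=\int_{\Sigma_t}\frac{(|\nabla u|-t\varphi)^2}{|\nabla u|}\,d\mathcal H^{n-1}+2t\varphi\,(p+q-P)+2t(\beta-\varphi)\,q .\ }\tag{4}
$$
All three terms on the right are nonnegative. By (3) with $\theta=\Theta$,
$$
\mathcal E(u)\ge\int_0^1(j+2\beta t\,q)\,dt\ge F(1)-F(0)=m .
$$

### The equality case

If $\mathcal E(u)=m$, all three terms in (4) vanish a.e. So for a.e. $t$:

* **(a)** $|\nabla u|$ is a.e. constant on $\Sigma_t$;
* **(b)** $U_t$ is a ball of radius $r(t)$;
* **(c)** $p(t)=0$ or $q(t)=0$.

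For (c), the third term gives $q=0$ where $1<r<R$. Almost everywhere on the set where $r\in\{1,R\}$ we have $r'=0$, hence $b=0$ and $p=0$.

**Lemma.** *For any $\Theta$, suppose that $u\in\mathcal A$ satisfies* (a)–(c) *for a.e. $t$, and put $\rho=r(0)$. After a translation, $u$ is radial, $\{u=1\}=B_1$, $\{u>0\}=B_\rho$ and $u\in H^1(B_\rho)$. In particular $\mathcal E(u)\ge e(\rho)$, with equality only if $u$ is a concentric state.*

*Proof.* Consider
$$f=r\circ u=r(0)+\int_0^1r'(t)\,1_{U_t}\,dt.$$
If $p(t)=0$, then $r'(t)=0$. If $p(t)>0$, then $q(t)=0$, so $\Sigma_t$ is almost all of the sphere $\partial^*U_t$. In that case (a) and (2) give $|r'(t)|=1/|\nabla u|$ on $\Sigma_t$. Thus, for $X\in C_c^1(\mathbb R^n;\mathbb R^n)$,
$$
\Big|\int f\operatorname{div}X\Big|\le\int_0^1|r'(t)|\int_{\partial^*U_t}|X|\,d\mathcal H^{n-1}dt=\int_0^1\!\int_{\Sigma_t}\frac{|X|}{|\nabla u|}\,d\mathcal H^{n-1}dt\le\int|X| .
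$$
So $f$ has a $1$-Lipschitz representative.

The set $\{u=1\}$ is an intersection of nested balls whose radii tend to $1$. It is therefore a unit ball, which we translate to $B_1$. Since $f=1$ on $B_1$, we get $r(u(x))\le|x|$ for a.e. $x\notin B_1$. As $r$ is nonincreasing, this gives $B_{r(t)}\subset U_t$. By (b), $U_t=B_{r(t)}$ for a.e. $t$. Hence $u$ is radial and $\{u>0\}=B_\rho$.

Let $l=\sup\{t:q(t)>0\}$, with $l=0$ if there is no such $t$. Then $u^+\le l$ at $\mathcal H^{n-1}$-a.e. point of $J_u$. By (c), $r$ is constant on $[0,l]$, so $u\ge l$ in $B_\rho$. Every jump point inside $B_\rho$ thus has $u^+>u^-\ge l$. It follows that $\mathcal H^{n-1}(J_u\cap B_\rho)=0$, and so $u\in H^1(B_\rho)$. ∎

The lemma gives $m=\mathcal E(u)\ge e(\rho)\ge m$. So $u$ is a concentric state and $e(\rho)=m$, which forces $\rho\in\{1,R\}$.

Finally, let $(K,\Omega)$ solve (P), and apply this to its state function $u$. Then $K\subset\{u=1\}=B_1$, so $K=B_1$ by volume. Also $B_\rho=\{u>0\}\subset\Omega$. The function $u$ jumps at every point of $\partial B_\rho$ and lies in $H^1(\Omega)$, so $\Omega$ does not meet that sphere. Hence $\Omega\setminus B_\rho$ is a union of components on which $u=0$. This proves Theorem 1. ∎

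## 4. The penalized problem: proof of Theorem 2

In this section and the next, put $\sigma=\min\{1,\,p/P(r)\}$. By (2),
$$
\sigma P(r)\le p,\qquad(1-\sigma)P(r)\le q.\tag{5}
$$

**A minorant of $\Theta$.** For $0\le t<1$ and $\rho>1$, define
$$
h(t,\rho)=\frac1{P(\rho)}\Big(m-\Lambda|B_\rho|-\frac{(1-t)^2}{\Gamma(\rho)}\Big),\qquad g(t,\rho)=\frac{1-t}{\Gamma(\rho)P(\rho)}>0 .
$$
By (1) and the definition of $m$, we have $h(t,\rho)\le\Theta(t)$. Differentiation gives
$$
h_t=2g,\qquad h_\rho=g^2-\Lambda-\frac{n-1}{\rho}h.\tag{6}
$$
Extend $h_+=\max\{h,0\}$ by zero at $\rho=1$. For each $\tau<1$ it is Lipschitz on $[0,\tau]\times[1,\infty)$, because there it vanishes for $\rho$ near $1$ and for $\rho$ large. Hence
$$
\theta(t)=\max_{\rho\ge r(t)}h_+(t,\rho)=\max_{s\ge0}h_+(t,r(t)+s)
$$
is locally absolutely continuous on $[0,1)$. It is nondecreasing and $0\le\theta\le\Theta$, so (3) applies. Letting first $t\to1$ and then $\rho\to1$ in $h$ shows that $P(1)\theta(1^-)\ge m-\Lambda\omega_n$.

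**The inequality.** Put $F=\theta P(r)+\Lambda|B_r|$. Then $F(0)=\Lambda|B_{r(0)}|\le\Lambda|U_0|$ and $F(1^-)\ge m$. By (3), it suffices to prove that, a.e.,
$$
F'=\theta'P(r)-\Big(\Lambda+\frac{n-1}r\theta\Big)b\ \le\ j+\theta'q.\tag{7}
$$
Almost everywhere on $\{\theta=0\}$ we have $\theta'=0$, and (7) is clear.

Now suppose that $\theta(t)>0$ and that $\theta$ and $r$ are differentiable at $t$. Choose a maximizer $\rho\ge r(t)$, and write $g=g(t,\rho)$ and $k=-h_\rho(t,\rho)$. Maximality gives $k\ge0$. The function $s\mapsto\theta(s)-h(s,\rho+r(s)-r(t))$ is nonnegative near $t$ and vanishes at $t$. Therefore
$$\theta'=2g+kb/P(r)>0.$$
By (5), (6) and $\rho\ge r$,
$$
\begin{aligned}
\theta'P(r)&\le\theta'q+2g\,\sigma P(r)+\sigma kb\\
&\le\theta'q+2gp+kb\\
&\le\theta'q+(2gp-g^2b)+\Big(\Lambda+\frac{n-1}r\theta\Big)b .
\end{aligned}\tag{8}
$$
Finally, $j-(2gp-g^2b)=\int_{\Sigma_t}(|\nabla u|-g)^2/|\nabla u|\ge0$. This proves (7).

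**The equality case.** Equality forces $|U_0|=|B_{r(0)}|$, and equality a.e. in (7) and (8). Since $\Theta(1)>0$, we have $m>\Lambda\omega_n$. So $\{\theta=0\}=[0,t_0]$ for some $t_0<1$.

For a.e. $t>t_0$ we obtain $|\nabla u|=g$ on $\Sigma_t$ and equality in both parts of (5). These give (a) and (b). If $b(t)>0$, we also obtain $\rho=r(t)$ and $(1-\sigma)k=0$.

For a.e. $t<t_0$ we obtain $b=p=0$, which gives (a) and (c). Moreover $|U_0|=|B_{r(t_0)}|\le|U_{t_0}|$. So $U_t=U_{t_0}$ is an increasing union of balls, and (b) holds too.

It remains to show that $Z=\{t>t_0:p(t)>0,\ q(t)>0\}$ is null. At a.e. point of $Z$,
$$0<\sigma<1,\qquad h_\rho(t,r(t))=0,\qquad r'=-\sigma/g.$$
The function $t\mapsto h_\rho(t,r(t))$ is locally absolutely continuous where $r>1$, so its derivative vanishes a.e. on $Z$. But $g_\rho<0$, and at those points (6) gives
$$
h_{\rho t}+h_{\rho\rho}\,r'=2g_\rho-\Big(2gg_\rho+\frac{n-1}{r^2}\theta\Big)\frac\sigma g=2(1-\sigma)g_\rho-\frac{(n-1)\theta\sigma}{r^2g}<0 .
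$$
Hence $Z$ is null and (c) holds. The lemma and the definition of $m$ show that $u$ is a concentric state. For an optimal pair we also have $|\Omega|=|\{u>0\}|$ and $|K|=|\{u=1\}|$, which finishes the proof. ∎

## 5. Radiation: proof of Theorem 3

We compare $u$ with the truncations of a radial profile that takes a value $w(t)\ge t$ at radius $r(t)$. Write $P=P(r(t))$. For $0<t\le1$, define $a$ and $w$ by
$$
a(t)=\exp\Big(-\int_t^1(1-\sigma)\frac{\Theta'}{\Theta}\Big),\qquad\Theta(w(t))=\frac{\Theta(t)}{a(t)} .
$$
Here $\Theta'>0$ on $(0,1]$ and $\Theta(t)/\Theta(1)\le a(t)\le1$. So $w(t)\in[t,1]$ is well defined and locally absolutely continuous. Logarithmic differentiation and the convexity of $\psi$ give
$$
0\le\sqrt a\,w'=\sigma\,\frac{\psi'(t)}{\psi'(w)}\le\sigma .
$$
Put $D(t)=\int_t^1P^2(w')^2/b$. Where $b=0$ we have $p=\sigma=w'=0$, and we read quotients by $b$ as zero. By (5) and Cauchy–Schwarz,
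$$
-aD'\le\frac{\sigma^2P^2}b\le\frac{p^2}b\le j.\tag{9}
$$
Cauchy–Schwarz also gives $(1-w)^2\le D\int_t^1b/P^2=D\,\Gamma(r)$. By (1), therefore,
$$D+P\,\Theta(w)\ge e(r)\ge m.$$

Let $F=a\,(m-D)$. Then $F(1)=m$, and $F(t)\le P(R)\Theta(t)$, which tends to $0$ as $t\to0$. Since $a'\ge0$,
$$
F'=a'(m-D)-aD'\le a'P\,\Theta(w)+j=(1-\sigma)P\,\Theta'+j\le\Theta'q+j .\tag{10}
$$
Integrating and using (3) gives $\mathcal E(u)\ge m$.

Suppose that $\mathcal E(u)=m$ and that $\psi$ is strictly convex. Then (9) and (10) are equalities a.e. Thus $p^2=bj$, which gives (a), and both parts of (5) are equalities, which gives (b). For a.e. $t$ with $p(t)>0$ we also get $\psi'(w(t))=\psi'(t)$. Then $w(t)=t$ and $a(t)=1$, so $\sigma=1$ and $q=0$ a.e. on $(t,1)$. The monotone function $q$ is continuous at a.e. $t$, so (c) follows. The lemma completes the proof. ∎

**Laws covered.** Let $\Theta$ be a polynomial of degree at least $3$ with nonnegative coefficients and $\Theta(0)=\Theta'(0)=0$. Then $\psi=\sqrt\Theta$ is $C^1$. It is strictly convex, because $4\Theta^{3/2}\psi''=2\Theta\Theta''-(\Theta')^2$, and the right side vanishes at $0$ and has derivative $2\Theta\Theta'''>0$. This includes the radiation law of [BNNT],
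$$\Theta(t)=\tfrac15t^5+\gamma t^4+2\gamma^2t^3+2\gamma^3t^2\qquad(\gamma\ge0),$$
and its positive linear combinations with convection.

**Some hypothesis is needed.** Take $\Theta=\varepsilon^{-1}1_{(0,1]}$ and $R=1+\varepsilon$. Since $\Gamma(R)\le\varepsilon/P(1)$, formula (1) gives $e\ge P(1)/\varepsilon$ on $[1,R]$.

Fix a smooth $\eta:\mathbb S^{n-1}\to(0,2]$ that has mean less than $1$ and equals $2$ on a third of the sphere. Let $\Omega=\{s\xi:\xi\in\mathbb S^{n-1},\ 0\le s<1+\varepsilon\eta(\xi)\}$. For small $\varepsilon$ we have $|\Omega|\le|B_R|$. The test function $1-(|x|-1)_+/(2\varepsilon)$ vanishes on the part of $\partial\Omega$ where $\eta=2$. Hence, as $\varepsilon\to0$,
$$
E(B_1,\Omega)\le\Big(\frac14+\frac23+o(1)\Big)\frac{P(1)}\varepsilon<\min_{[1,R]}e .
$$
So for small $\varepsilon$, no pair of concentric balls solves (P) with this $\Theta$.
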